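\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[sort,compress]{cite}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\K}{\mathbb{K}}
\newcommand{\OK}{\mathcal{O}_{\mathbb{K}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bxi}{\bm{\xi}}

\begin{document}
\title{A Short Proof of the Degrees of Freedom of\\ Ring Compute-and-Forward}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In Ring Compute-and-Forward, a relay on a block-fading channel decodes
combinations of lattice codewords whose coefficients are algebraic
integers. The main theorem of Lyu, Campello and Ling says that, with $n$
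blocks and $L$ users, the optimized computation rate has $n/L$ degrees
of freedom (DoF) and the optimized sum-rate has $n$, for almost every
channel. We give a short, self-contained proof, made of one union bound
on a torus and one volume bound for an ellipsoid. It involves no units
or ideals, and quotes no theorem on Diophantine approximation. The
argument also determines each of the $L$ successive rates up to
$O(\log\log P)$, where $P$ is the signal-to-noise ratio. We deduce the
same estimate for the geometric-mean rates.
\end{abstract}

\section{Introduction}

\IEEEPARstart{C}{ompute}-and-forward (C\&F) \cite{NG11} allows a relay
to decode an integer combination of the codewords sent by $L$ users. Its
rate depends on how closely a multiple of the channel vector can be
matched by integers, so its behavior at high signal-to-noise ratio (SNR)
is an arithmetic question. For quasi-static channels, Niesen and Whiting
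\cite{NW12} bounded the degrees of freedom (DoF) from above. Ordentlich,
Erez and Nazer \cite{OEN14} then showed that each of the $L$ best
independent combinations has $1/L$ DoF for almost every channel; see also
the survey \cite{NO16}.

For channels with $n$ fading blocks, Ring C\&F \cite{LCLB17,LCL} takes
the coefficients from the ring of integers $\OK$ of a totally real field
of degree $n$, and uses one conjugate in each block. The DoF theorem of
Lyu, Campello and Ling \cite[Theorem~6]{LCL} gives $n/L$ DoF for the best
combination and $n$ DoF for the sum-rate.

The closest work to ours is the proof in \cite{LCL}, which is the only
one we know of for $n\ge2$. It first establishes a Khintchine-type lemma
in which a denominator $q\in\OK$ is measured by its algebraic norm.
Infinitely many $q$ share the same norm, so the lemma is proved modulo
the unit group, using an asymptotic count of principal ideals
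\cite{MV07}. A case analysis over Voronoi cells and two optimizations
then turn the lemma into a rate bound. The sum-rate is treated with
Minkowski's second theorem for modules \cite{FS10} and the capacity of
the multiple-access channel. Related questions on approximation in number
fields have been studied by homogeneous dynamics
\cite{EGL,KL,AG20,Hughes}.

Our observation is that the algebraic norm is not needed as a measure of
size. If $q$ is measured by its largest conjugate, counting denominators
is just counting lattice points in a cube. Moreover, multiplication by
any $q\ne0$ preserves the uniform distribution on $\R^n/\OK$, however
unequal the conjugates of $q$ may be. This paper contributes the
following.

1) We prove the DoF theorem for every totally real field and every number
of users. Besides basic measure theory and the canonical embedding, the
only tool is Minkowski's convex body theorem.

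2) With no extra work, the proof gives the remainder $O(\log\log P)$ in
place of $o(\log P)$, for all $L$ successive rates.

3) We show that the geometric-mean (GM) rates obey the same estimate.
Their Diophantine analysis was left open in \cite[Section~VII]{LCL}.

The individual devices are classical. A union bound followed by the
Borel--Cantelli lemma is the usual argument for the convergence half of
Khintchine's theorem \cite{Cassels}, and torus endomorphisms are a
standard way of computing the measures in it \cite{Spr}. Passing between
short lattice vectors and good approximations is the idea of Dani's
correspondence \cite{Dani}, whose number-field form appears in
\cite{EGL,KL}. Union bounds over coefficient vectors are used for integer
forcing in \cite{DE}. The plan of bounding the best rate first, and then
controlling the others through a determinant, comes from \cite{OEN14}.
Our ellipsoid is a special case of the classical proof of Minkowski's
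second theorem for balls \cite{GL}.

Section~II fixes the definitions, and Section~III contains the entire
proof. The GM rates are the subject of Section~IV, and Section~V offers
closing comments.

Notation: Logarithms are binary, and $\log^+x=\max(\log x,0)$. We write
$\|\cdot\|$ for the Euclidean norm, $\|\cdot\|_\infty$ for the maximum
norm, and $V_m$ for the volume of the unit ball in $\R^m$. Constants
implied by $O(\cdot)$ may depend on the field, on $L$ and on the channel,
but not on $P$.

\section{Preliminaries}

\subsection{Number Fields and Lattices}

Let $\K$ be a totally real number field of degree $n\ge1$, with
embeddings $\sigma_1,\ldots,\sigma_n$ and discriminant $\Delta\ge1$. We
identify $q\in\OK$ with $(\sigma_1(q),\ldots,\sigma_n(q))\in\R^n$ and
multiply vectors of $\R^n$ coordinatewise. Then $\OK$ is a lattice of
covolume $\sqrt\Delta$ that is closed under multiplication.

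For $q\in\OK\setminus\{0\}$, the product $\prod_j\sigma_j(q)$ is a
nonzero rational integer. Hence
\begin{equation}
\|q\|_\infty\ge1,\quad\text{and no coordinate of $q$ is zero.}
\label{eq:sep}
\end{equation}
It follows that, for every $Q>0$,
\begin{equation}
\#\{q\in\OK:\ 0<\|q\|_\infty\le Q\}\le(3Q)^n.
\label{eq:count}
\end{equation}
Indeed, the set is empty if $Q<1$. Otherwise, the open cubes of side $1$
centered at its points are disjoint and lie in a cube of side
$2Q+1\le3Q$.

We use Minkowski's convex body theorem \cite{GL} in the following form.
A bounded convex set in $\R^m$, symmetric about the origin, contains a
nonzero point of a lattice of covolume $D$ if its volume exceeds $2^mD$.
If the set is compact, volume $2^mD$ is enough.

\subsection{Computation Rates of Ring C\&F}

Let $h_{j,l}\in\R$ be the gain of user $l$ in block $j$, let
$\bh_j=[h_{j,1},\ldots,h_{j,L}]^\top$, and let $P$ be the SNR. For a
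coefficient vector $\ba=[a_1,\ldots,a_L]^\top\in\OK^L$, put
\begin{align*}
\bM_j&=\mathbf I-\frac{P}{1+P\|\bh_j\|^2}\,\bh_j\bh_j^\top,\\
F_j(\ba)&=\sigma_j(\ba)^\top\bM_j\,\sigma_j(\ba),\qquad
F(\ba)=\sum_{j=1}^nF_j(\ba).
\end{align*}
The matrix $\bM_j$ is positive definite, with determinant
$(1+P\|\bh_j\|^2)^{-1}$. Completing the square in $b$ gives
\begin{equation}
F_j(\ba)=\min_{b\in\R}
\left(\frac{b^2}{P}+\|\sigma_j(\ba)-b\,\bh_j\|^2\right).
\label{eq:mmse}
\end{equation}

\begin{defn}[Successive rates and DoF \cite{LCL}]
For $1\le i\le L$, let $\lambda_i$ be the least $r>0$ for which
$\{\ba\in\OK^L:F(\ba)\le r^2\}$ contains $i$ vectors that are linearly
independent over $\K$. Set
\begin{align}
R_{\mathrm{achv},i}&=\frac n2\log^+\frac{n}{\lambda_i^2},
\label{eq:rate}\\
d_{\mathrm{achv},i}&=\lim_{P\to\infty}
\frac{R_{\mathrm{achv},i}}{\frac12\log(1+P)}.\nonumber
\end{align}
The optimized computation rate is $R_{\mathrm{achv},1}$, and the
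optimized sum-rate is $\sum_iR_{\mathrm{achv},i}$.
\end{defn}

The coding theorem \cite[Theorem~4]{LCL} explains why these quantities
are called rates. The DoF theorem is a statement about the expressions
\eqref{eq:rate} themselves, so that coding theorem is neither used nor
reproved here.

\section{DoF Analysis}

The following statement contains \cite[Theorem~6]{LCL}.

\begin{thm}
\label{thm:main}
For Lebesgue-almost every $(h_{j,l})\in\R^{n\times L}$ and every
$1\le i\le L$,
\begin{equation}
R_{\mathrm{achv},i}=\frac{n}{2L}\log P+O(\log\log P)
\label{eq:main}
\end{equation}
as $P\to\infty$. In particular, $d_{\mathrm{achv},i}=n/L$ for each $i$,
and $\sum_{i=1}^Ld_{\mathrm{achv},i}=n$.
\end{thm}

Two lemmas are needed. The first says that $\lambda_1$ is not too small,
and the second that $\lambda_L$ is then not too large.

\begin{lem}
\label{lem:first}
Let $L\ge2$. For almost every channel there is $c>0$ such that
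$\lambda_1\ge cP^{-1/(2L)}/\log P$ for all large $P$.
\end{lem}

\begin{lem}
\label{lem:last}
Let $m=nL$. For every channel and every $P>0$,
\[
\lambda_1^{m-1}\lambda_L\le
\frac{2^m\Delta^{L/2}}{V_m}\prod_{j=1}^n(1+P\|\bh_j\|^2)^{-1/2}.
\]
\end{lem}

\begin{IEEEproof}[Proof of Theorem \ref{thm:main}]
We may assume that no gain is zero. If $L=1$, then
$F(a)=\sum_j\sigma_j(a)^2/(1+Ph_{j,1}^2)$, so $\lambda_1^2$ is of exact
order $1/P$ and \eqref{eq:main} holds.

Let $L\ge2$, and put $\mu_i=P^{1/(2L)}\lambda_i$. Lemma~\ref{lem:last}
gives $\mu_1^{m-1}\mu_L\le C$ with $C$ independent of $P$. Together with
Lemma~\ref{lem:first}, this yields, for almost every channel and all
large $P$,
\[
\frac{c}{\log P}\le\mu_1\le\mu_i\le\mu_L
\le C\left(\frac{\log P}{c}\right)^{m-1}.
\]
Thus $\log\mu_i=O(\log\log P)$, and \eqref{eq:rate} gives
\eqref{eq:main}.
\end{IEEEproof}

\subsection{Proof of Lemma \ref{lem:first}}

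Discard the null set of channels with some $h_{j,1}=0$. Let
$\xi_{j,l}=h_{j,l}/h_{j,1}$, $\bxi_l=(\xi_{1,l},\ldots,\xi_{n,l})$ and
$\bxi=(\bxi_2,\ldots,\bxi_L)$. For $k\ge1$, put $\epsilon_k=1/(k2^k)$.
Let $\mathcal E_k$ be the set of $\bxi$ for which the system
\begin{equation}
\begin{aligned}
\|a_1\|_\infty&\le2^{kL}\epsilon_k,\\
\|a_l-a_1\bxi_l\|_\infty&\le\epsilon_k\qquad(2\le l\le L)
\end{aligned}
\label{eq:system}
\end{equation}
has a nonzero solution $\ba\in\OK^L$. Such a solution has $a_1\ne0$.
Otherwise $\|a_l\|_\infty<1$ for all $l$, and \eqref{eq:sep} would force
$\ba=\mathbf0$.

i) \emph{For almost every channel, $\bxi$ lies in only finitely many
$\mathcal E_k$.} Each $\mathcal E_k$ is periodic modulo $\OK^{L-1}$, so
let $\bxi$ be uniform on the torus $\mathbb T=(\R^n/\OK)^{L-1}$.

Fix $a_1\in\OK\setminus\{0\}$. Multiplication by $a_1$ is a homomorphism
of $\mathbb T$, and it is onto because no coordinate of $a_1$ is zero.
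Every translate of $a_1\bxi$ therefore has the form
$a_1(\bxi+\mathbf z)$, which is distributed as $a_1\bxi$. Having a
translation-invariant law, $a_1\bxi$ is uniform on $\mathbb T$.

The second line of \eqref{eq:system} asks that $a_1\bxi$ lie in the
image in $\mathbb T$ of a cube of side $2\epsilon_k$. Since $\mathbb T$
has volume at least $1$, this has probability at most
$(2\epsilon_k)^{n(L-1)}$. A union bound over $a_1$, using
\eqref{eq:count}, gives
\begin{equation}
\Pr(\mathcal E_k)\le
\left(3\cdot2^{kL}\epsilon_k\right)^n(2\epsilon_k)^{n(L-1)}
\le(3/k)^{nL}.
\label{eq:union}
\end{equation}
This is summable, as $nL\ge2$. By the Borel--Cantelli lemma and
periodicity, the $\bxi$ that lie in infinitely many $\mathcal E_k$ form a
null set in $\R^{n(L-1)}$. For fixed $h_{1,1},\ldots,h_{n,1}$, the map
from the other gains to $\bxi$ is linear and invertible, so Fubini's
theorem proves the claim.

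ii) \emph{If $\lambda_1$ is small, then $\bxi\in\mathcal E_k$.} Let
$P\ge1$, and choose $\ba\ne\mathbf0$ with $F(\ba)=\lambda_1^2$. By
\eqref{eq:mmse}, we can write
\[
\sigma_j(a_l)=b_jh_{j,l}+e_{j,l},\quad
|b_j|\le\sqrt P\,\lambda_1,\quad|e_{j,l}|\le\lambda_1.
\]
With $B=1+\max_{j,l}\max(|h_{j,1}|,|\xi_{j,l}|)$, it follows that
\begin{align*}
|\sigma_j(a_1)|&\le B\sqrt P\,\lambda_1,\\
|\sigma_j(a_l)-\xi_{j,l}\,\sigma_j(a_1)|
&=|e_{j,l}-\xi_{j,l}\,e_{j,1}|\le B\lambda_1.
\end{align*}
So $\ba$ solves \eqref{eq:system} whenever $\sqrt P\le2^{kL}$ and
$B\lambda_1\le\epsilon_k$.

Now take $k=\lceil(\log P)/(2L)\rceil$, so that $\sqrt P\le2^{kL}$. By
i), for almost every channel $\bxi\notin\mathcal E_k$ once $P$ is large.
By ii), we then have
\[
\lambda_1>\frac{\epsilon_k}{B}\ge\frac{P^{-1/(2L)}}{2B\log P}.
\]
This proves the lemma.\hfill$\blacksquare$

\subsection{Proof of Lemma \ref{lem:last}}

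Regard $F$ as the squared Euclidean length on $(\R^n)^L=\R^m$. In this
metric, the lattice $\OK^L$ has covolume
\[
D=\Delta^{L/2}\prod_{j=1}^n(1+P\|\bh_j\|^2)^{-1/2}.
\]
The lattice vectors shorter than $\lambda_L$ span a proper $\K$-subspace
of $\K^L$. Its dimension over $\mathbb Q$ is less than $m$, so these
vectors lie in a real hyperplane $W$ through the origin.

Consider the open ellipsoid centered at the origin with $m-1$ semi-axes
of length $\lambda_1$ in $W$, and one of length $\lambda_L$ perpendicular
to $W$. A lattice point in it is shorter than $\lambda_L$, and hence lies
in $W$. It is then shorter than $\lambda_1$, and hence is zero. By the
convex body theorem, the volume $V_m\lambda_1^{m-1}\lambda_L$ of the
ellipsoid is at most $2^mD$.\hfill$\blacksquare$

\begin{rem}
In \cite[Section~V]{LCL}, passing from the algebraic norm of $q$ back to
its Euclidean size introduces the ratio
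$\varrho=\min_j|\sigma_j(q)|^2/\max_j|\sigma_j(q)|^2$, which enters the
final constant there. For $n\ge2$, this ratio tends to zero along the
powers of a unit of infinite order, so controlling it takes a further
argument. No such ratio arises above, because the probability in step i)
is the same for every $a_1\ne0$.
\end{rem}

\section{Geometric-Mean Rates}

This section is an application of Theorem~\ref{thm:main} and plays no
part in its proof. The rate \eqref{eq:rate} is obtained in \cite{LCL} by
replacing
\[
G(\ba)=\prod_{j=1}^nF_j(\ba)^{1/n}
\]
with the larger arithmetic mean $F(\ba)/n$. Let $g_i$ be the infimum of
$\max_{s\le i}G(\ba^{(s)})$ over all $\K$-independent
$\ba^{(1)},\ldots,\ba^{(i)}\in\OK^L$, and set
$R_{\mathrm{GM},i}=\frac n2\log^+(1/g_i)$. A balancing argument, of a
kind familiar from the theory of Humbert forms \cite{BI97,Leibak}, shows
that the replacement costs only a constant.

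\begin{prop}
For every channel, every $P>0$ and every $1\le i\le L$,
\[
R_{\mathrm{achv},i}\le R_{\mathrm{GM},i}
\le R_{\mathrm{achv},i}+\tfrac12\log\Delta.
\]
Consequently, \eqref{eq:main} also holds for $R_{\mathrm{GM},i}$, for
almost every channel.
\end{prop}

\begin{IEEEproof}
Since $G\le F/n$, we have $g_i\le\lambda_i^2/n$. Conversely, let
$\ba\ne\mathbf0$, so that every $F_j(\ba)$ is positive. The box
\[
\left\{\mathbf y\in\R^n:\ y_j^2\le\Delta^{1/n}G(\ba)/F_j(\ba)
\text{ for all }j\right\}
\]
is compact and has volume $2^n\sqrt\Delta$. It therefore contains a
nonzero $u\in\OK$, and
\[
F(u\ba)=\sum_{j=1}^n\sigma_j(u)^2F_j(\ba)\le n\Delta^{1/n}G(\ba).
\]
Multiplying each vector of a family by a nonzero scalar preserves
independence over $\K$. Hence $\lambda_i^2/n\le\Delta^{1/n}g_i$, and
taking logarithms gives the result.
\end{IEEEproof}

\section{Conclusions}

The DoF of Ring C\&F can be read off from \eqref{eq:union}. At accuracy
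$\epsilon$ there are $O((\epsilon\sqrt P)^n)$ candidates for the first
coefficient, and each succeeds with probability $O(\epsilon^{n(L-1)})$.
The product is of order one at $\epsilon=P^{-1/(2L)}$, and a volume bound
keeps all $L$ minima near this scale.

We have not tried to find the best constants in the $O(\log\log P)$ term.
The other questions raised in \cite{LCL}, namely efficient exact
minimization of $G$ and the divergence case of the Khintchine-type lemma,
are not addressed here.

\end{document}
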